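\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Iso}{\operatorname{Isom}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{A short proof that strong infinitesimal rigidity implies local rigidity in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A framework in a normed space is locally rigid if every small displacement of its joints that preserves the bar lengths comes from an isometry.
Dewar proved, using a constant rank theorem for Lipschitz maps, that strong infinitesimal rigidity implies local rigidity, and hence continuous rigidity, in every finite-dimensional normed space.
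We give a short proof that rests on a nearest point argument and the triangle inequality.
The same nearest point argument shows that second-order rigidity implies local rigidity.
This recovers Dewar's theorem on prestress stability and disproves a conjecture of his.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Throughout, $X$ is a finite-dimensional real normed space and $G=(V,E)$ is a finite simple graph with $V\neq\emptyset$.
A \emph{framework} $(G,p)$ is given by a \emph{placement} $p\in X^V$, and its edge lengths are recorded by the \emph{rigidity map}
\[
    f_G:X^V\to\mathbb{R}^E,\qquad p\mapsto(\|p_v-p_w\|)_{vw\in E}.
\]
Frameworks with the same edge lengths are \emph{equivalent}.
Writing $\Iso(X)$ for the isometry group of $X$, the placements \emph{congruent} to $p$ are those in the orbit $\mathcal{O}_p:=\{g\circ p:g\in\Iso(X)\}$.
This orbit lies in the level set $f_G^{-1}[f_G(p)]$, and there are two standard ways of comparing the two sets.
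\begin{enumerate}[(i)]
    \item $(G,p)$ is \emph{locally rigid} if all points of $f_G^{-1}[f_G(p)]$ sufficiently close to $p$ lie in $\mathcal{O}_p$, and \emph{locally flexible} if not.
    \item $(G,p)$ is \emph{continuously rigid} if every continuous path in $f_G^{-1}[f_G(p)]$ that starts at $p$ stays in $\mathcal{O}_p$.
\end{enumerate}

The first-order counterpart of $\mathcal{O}_p$ is the space of \emph{trivial infinitesimal flexes}
\[
    \mathcal{T}(p):=\{\xi\circ p:\xi\in T_I\Iso(X)\},
\]
where $T_I\Iso(X)$ is the tangent space of $\Iso(X)$ at the identity map $I$.
A framework $(G,p)$ is \emph{well-positioned} if $f_G$ is differentiable at $p$, and such a framework is \emph{infinitesimally rigid} if $\ker df_G(p)=\mathcal{T}(p)$.

\subsection{First-order conditions for rigidity}

In Euclidean spaces, infinitesimal rigidity implies local rigidity by the work of Asimow and Roth \cite{AR}.
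Kitson and Power \cite{KP} began the study of infinitesimal rigidity for other norms.
Dewar \cite{D21} extended the theorem of Asimow and Roth to all normed spaces, assuming that $df_G$ exists and has constant rank near the placement.
In \cite{D} he removed this assumption by introducing \emph{strong infinitesimal rigidity} (Definition~\ref{def:strong}), which makes sense at every placement.
His main theorem \cite[Theorem 3.9]{D} states that this property implies local rigidity, which in turn implies continuous rigidity.

The proof in \cite{D}, which is the only one we know of, compares the dimensions of the level set and the orbit. It uses:
\begin{enumerate}
    \item the upper semi-continuity of Clarke's generalised derivative;
    \item results of \cite{D21} that control $\dim\mathcal{T}(q)$ for $q$ near $p$, with a separate case for $|V|\leq\dim X$;
    \item the Lipschitz constant rank theorem of Butler, Timourian and Viger \cite{BTV}, which makes the level set a Lipschitz manifold near $p$;
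    \item the manifold structure of $\mathcal{O}_p$, and the fact that a submanifold of full dimension is open.
\end{enumerate}

We shall use none of these.
If $(G,p)$ is locally flexible, we move each of a sequence of equivalent, non-congruent placements as close to $p$ as isometries allow.
A subsequence then approaches $p$ from a direction $u$ orthogonal to $\mathcal{T}(p)$.
Derivatives of $f_G$ taken along this direction accumulate at a generalised derivative $A$, and the triangle inequality forces $Au=0$.
The only theorems we quote are those of Mazur--Ulam and Rademacher, which already underlie the definitions in the statement.

Both steps have precedents.
Taking limits of normalised differences is a classical device in optimisation, and a nearest point of an orbit appears in Dewar's second derivative test \cite[Lemma 2.8]{D}, there together with an invariant inner product and the manifold structure of the orbit.
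The use of limits of derivatives to show that a solution of a non-smooth equation is isolated comes from the theory of semismooth maps; see Mifflin \cite{Mif}, Qi \cite{Qi}, and Pang and Qi \cite{PQ}.
For the rigidity map, all that is needed from that theory reduces to the inequality \eqref{eq:squeeze}, which we prove directly.

\subsection{Second-order conditions for rigidity}

Connelly \cite{Con} proved that second-order rigid Euclidean frameworks are locally rigid, and Connelly and Whiteley \cite{CW} studied the stronger property of prestress stability.
Gortler, Holmes-Cerfon and Theran \cite{GHT} recently reproved Connelly's theorem with a fourth derivative test.
Adrian-Himmelmann \cite{AH} obtained the first- and second-order implications for Riemannian manifolds using the slice theorem.
In all of these settings the constraints are smooth.

Dewar extended both properties to normed spaces and showed that prestress stability implies local rigidity \cite[Theorem 4.5]{D}.
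He conjectured that some normed space contains a second-order rigid framework that is locally or continuously flexible \cite[Conjecture 7.1]{D}.
We shall see that the direction $u$ above extends to a second-order flex, so no such framework exists.

\subsection{Summary of results}

Section~\ref{sec:dir} constructs the direction $u$.
In Section~\ref{sec:main} we deduce Dewar's main theorem, for every framework in every finite-dimensional normed space:
\[
    \text{Str.\ inf.\ rigid}\ \Longrightarrow\ \text{Locally rigid}\ \Longrightarrow\ \text{Cts.\ rigid}.
\]
In Section~\ref{sec:2nd} we prove the following for second-order well-positioned frameworks:
\[
    \text{Inf.\ rigid}\ \Longrightarrow\ \text{Prestress stable}\ \Longrightarrow\ \text{2nd-order rigid}\ \Longrightarrow\ \text{Locally rigid}.
\]
Section~\ref{sec:end} notes how the first-order hypothesis can be weakened.

\section{Orbits and limiting directions}\label{sec:dir}

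Fix any inner product $\langle\cdot,\cdot\rangle$ on $X^V$; it need not be related to the norm of $X$.
We write $|\cdot|$ for its norm, and also for the Euclidean norm of $\mathbb{R}^E$.

The Mazur--Ulam theorem \cite{MU} states that a surjective isometry between real normed spaces is affine.
Thus $\Iso(X)$ consists of affine maps.
Each $\xi\in T_I\Iso(X)$ is the velocity at $s=0$ of a smooth path $s\mapsto g_s$ in $\Iso(X)$ with $g_0=I$, and so is also an affine map.

\begin{lemma}\label{l:closed}
    For every $q\in X^V$, the orbit $\mathcal{O}_q$ is closed.
\end{lemma}

\begin{proof}
    Let $g_n\circ q\to r$, where $g_n(x)=L_nx+b_n$ and each $L_n$ is a linear isometry.
    The maps $L_n$ form a bounded sequence, and hence so do the vectors $b_n=g_n(q_v)-L_nq_v$, where $v$ is any vertex.
    Along a subsequence, $L_n\to L$ and $b_n\to b$.
    Then $g(x):=Lx+b$ is an isometry with $g\circ q=r$.
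\end{proof}

\begin{lemma}\label{l:dir}
    If $(G,p)$ is locally flexible, then there exist positive numbers $t_n\to0$ and vectors $u^n\to u$ in $X^V$ such that $u\notin\mathcal{T}(p)$ and
    \[
        f_G(p+t_nu^n)=f_G(p)\qquad\text{for all } n.
    \]
\end{lemma}

\begin{proof}
    Choose $p^n\to p$ with $f_G(p^n)=f_G(p)$ and $p^n\notin\mathcal{O}_p$.
    By Lemma~\ref{l:closed}, the orbit $\mathcal{O}_{p^n}$ has a point $q^n$ nearest to $p$.
    Then $f_G(q^n)=f_G(p)$ and
    \[
        0<t_n:=|q^n-p|\leq|p^n-p|\to0 .
    \]
    After passing to a subsequence, the unit vectors $u^n:=(q^n-p)/t_n$ converge to a unit vector $u$.

    Take any $\xi\in T_I\Iso(X)$, with a path $g_s$ as above.
    By the choice of $q^n$, the function $s\mapsto|g_s\circ q^n-p|^2$ has a minimum at $s=0$.
    Differentiating gives $\langle u^n,\xi\circ q^n\rangle=0$, and letting $n\to\infty$ gives $\langle u,\xi\circ p\rangle=0$.
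    So the unit vector $u$ is orthogonal to $\mathcal{T}(p)$, and cannot lie in it.
\end{proof}

\section{Strong infinitesimal rigidity}\label{sec:main}

Each coordinate of $f_G$ is a seminorm on $X^V$, so there is a constant $K$ with $|f_G(x)-f_G(y)|\leq K|x-y|$ for all $x,y\in X^V$.
Rademacher's theorem \cite[Theorem 3.1.6]{Fed} states that a Lipschitz map between finite-dimensional spaces is differentiable almost everywhere.
In particular, $f_G$ is differentiable on a dense set.
Its derivatives have operator norm at most $K$.

\begin{definition}[{\cite[Definition 3.5]{D}}]\label{def:strong}
    The \emph{generalised rigidity operators} of $(G,p)$ are the elements of Clarke's generalised derivative \cite{Cla},
    \[
        \partial f_G(p):=\conv\Big\{\lim_{n\to\infty}df_G(r^n): r^n\to p,\ f_G\text{ is differentiable at each }r^n\Big\}.
    \]
    The framework is \emph{strongly infinitesimally rigid} if $\ker A=\mathcal{T}(p)$ for all $A\in\partial f_G(p)$.
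\end{definition}

We read inequalities in $\mathbb{R}^E$ coordinatewise.
For $s>0$ we have $f_G(r+sx)-f_G(r)\leq sf_G(x)$ by the triangle inequality, with equality when $x=r$.
Hence, whenever $f_G$ is differentiable at $r$,
\begin{equation}\label{eq:support}
    df_G(r)\,r=f_G(r)\qquad\text{and}\qquad df_G(r)\,x\leq f_G(x)\quad\text{for all }x\in X^V.
\end{equation}

We can now prove Dewar's theorem.

\begin{theorem}\label{t:main}
    Let $(G,p)$ be a framework in a finite-dimensional normed space $X$.
    \begin{enumerate}[(i)]
        \item If $(G,p)$ is strongly infinitesimally rigid, then it is locally rigid.
        \item If $(G,p)$ is locally rigid, then it is continuously rigid.
    \end{enumerate}
\end{theorem}

\begin{proof}
    (i) Suppose that $(G,p)$ is locally flexible, and take $t_n$, $u^n$ and $u$ from Lemma~\ref{l:dir}.
    By density, we can choose $z^n$ with $|z^n-u^n|<1/n$ so that $f_G$ is differentiable at $r^n:=p+t_nz^n$.
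    Note that $z^n\to u$ and $r^n\to p$.
    After passing to a subsequence, the bounded sequence $A_n:=df_G(r^n)$ converges to some $A\in\partial f_G(p)$.

    By \eqref{eq:support}, we have $A_nr^n=f_G(r^n)$ and $A_nx\leq f_G(x)$ for all $x$.
    In the limit, $Ap=f_G(p)$ and $Ax\leq f_G(x)$ for all $x$.
    Therefore $A(r^n-p)\leq f_G(r^n)-f_G(p)\leq A_n(r^n-p)$, that is,
    \begin{equation}\label{eq:squeeze}
        Az^n\ \leq\ \frac{f_G(p+t_nz^n)-f_G(p)}{t_n}\ \leq\ A_nz^n .
    \end{equation}
    Both outer terms tend to $Au$.
    Since $f_G(p)=f_G(p+t_nu^n)$, the middle term has norm at most $K|z^n-u^n|$, and so tends to $0$.
    Thus $Au=0$.
    As $u\notin\mathcal{T}(p)$, the framework is not strongly infinitesimally rigid.

    (ii) This is the usual connectedness argument (compare \cite[Theorem 1.1]{D21}).
    Put $S:=f_G^{-1}[f_G(p)]$.
    By local rigidity, $\mathcal{O}_p$ contains a neighbourhood of $p$ in $S$.
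    For each $g\in\Iso(X)$, the map $q\mapsto g\circ q$ is a homeomorphism of $S$ that preserves $\mathcal{O}_p$, so $\mathcal{O}_p$ also contains a neighbourhood of $g\circ p$ in $S$.
    Hence $\mathcal{O}_p$ is open in $S$.
    It is closed by Lemma~\ref{l:closed}, so a continuous path in $S$ that starts at $p$ cannot leave it.
\end{proof}

\section{Second-order rigidity and prestress stability}\label{sec:2nd}

\subsection{Second-order rigidity}

Following \cite{D}, we call $(G,p)$ \emph{second-order well-positioned} if at each edge vector $x=p_v-p_w$ the norm has an expansion
\[
    \|x+h\|=\|x\|+\varphi_x(h)+\tfrac12\Delta_x(h,h)+o(\|h\|^2),
\]
with $\varphi_x$ linear and $\Delta_x$ symmetric bilinear.
We assume this throughout the section.
Then
\begin{equation}\label{eq:taylor}
    f_G(p+h)=f_G(p)+Rh+\tfrac12Q(h)+o(|h|^2)\qquad\text{as } h\to0\text{ in }X^V,
\end{equation}
where $R=df_G(p)$ and $Q$ are given by
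\[
    Rh=\big(\varphi_{p_v-p_w}(h_v-h_w)\big)_{vw\in E},\qquad
    Q(h)=\big(\Delta_{p_v-p_w}(h_v-h_w,h_v-h_w)\big)_{vw\in E}.
\]

\begin{definition}[{\cite[Definition 4.8]{D}}]
    A \emph{second-order flex} of $(G,p)$ is a pair $(u,u')$ of vectors in $X^V$ with $Ru=0$ and $Q(u)+Ru'=0$.
    The framework is \emph{second-order rigid} if $u\in\mathcal{T}(p)$ for every such pair.
\end{definition}

\begin{theorem}\label{t:2nd}
    Every second-order rigid framework in $X$ is locally and continuously rigid.
    In particular, \cite[Conjecture 7.1]{D} is false.
\end{theorem}

\begin{proof}
    Suppose that $(G,p)$ is locally flexible, and take $t_n$, $u^n$ and $u$ from Lemma~\ref{l:dir}.
    By \eqref{eq:taylor},
    \[
        0=t_nRu^n+\tfrac12t_n^2Q(u^n)+o(t_n^2).
    \]
    Dividing by $t_n$ and letting $n\to\infty$ gives $Ru=0$.
    Dividing instead by $t_n^2/2$ gives $R(2u^n/t_n)\to-Q(u)$.
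    The image of $R$ is a linear subspace of $\mathbb{R}^E$, hence closed, so $-Q(u)=Ru'$ for some $u'\in X^V$.
    Thus $(u,u')$ is a second-order flex with $u\notin\mathcal{T}(p)$, and $(G,p)$ is not second-order rigid.
    The claim about continuous rigidity follows from Theorem~\ref{t:main}(ii).
\end{proof}

\begin{remark}
    That a tangent direction $u$ of a level set has $Q(u)$ in the image of $R$ is a standard observation in the theory of degenerate equality constraints; see, for example, \cite{Ava}.
    It needs the expansion \eqref{eq:taylor} only at the point $p$, which is why a lack of higher derivatives does no harm.
\end{remark}

\subsection{Prestress stability}

A \emph{stress} of $(G,p)$ is a vector $a\in\mathbb{R}^E$ with $a\cdot Rx=0$ for all $x\in X^V$.

\begin{definition}[{\cite[Definition 4.3]{D}}]
    The framework $(G,p)$ is \emph{prestress stable} if, for some stress $a$ and some $b\in(0,\infty)^E$, the quadratic form
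    \[
        H_{a,b}(u):=a\cdot Q(u)+\sum_{e\in E}b_e\,(Ru)_e^2
    \]
    is non-negative and vanishes exactly on $\mathcal{T}(p)$.
\end{definition}

Two short observations from \cite{D}, repeated in the next proof, now give \cite[Theorem 4.5]{D} without an energy function or a second derivative test.

\begin{corollary}
    Let $(G,p)$ be second-order well-positioned.
    Then infinitesimal rigidity implies prestress stability, and prestress stability implies second-order rigidity and local rigidity.
\end{corollary}

\begin{proof}
    If $\ker R=\mathcal{T}(p)$, take $a=0$ and $b=(1,\dots,1)$, so that $H_{a,b}(u)=|Ru|^2$.
    If $a$ and $b$ certify prestress stability, then every second-order flex $(u,u')$ satisfies $H_{a,b}(u)=-a\cdot Ru'=0$, and so $u\in\mathcal{T}(p)$.
    Now apply Theorem~\ref{t:2nd}.
\end{proof}

\section{Closing remarks}\label{sec:end}

The proof of Theorem~\ref{t:main}(i) does not use its whole hypothesis.
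The operator $A$ is a limit of derivatives, so the theorem remains true if the convex hull is dropped from Definition~\ref{def:strong}.
Moreover, the one-sided derivative
\[
    f_G'(p;u):=\lim_{t\searrow0}\frac{f_G(p+tu)-f_G(p)}{t}
\]
exists by convexity, and it vanishes for the direction $u$ of Lemma~\ref{l:dir}, because $|f_G(p+t_nu)-f_G(p)|\leq Kt_n|u-u^n|$.
So $(G,p)$ is locally rigid whenever every solution of $f_G'(p;u)=0$ lies in $\mathcal{T}(p)$.
This test can succeed when strong infinitesimal rigidity fails.

\begin{example}
    Place $K_4$ in the $\ell_\infty$ plane at $p_1=(-1,-1)$, $p_2=(1,-1)$, $p_3=(-1,1)$ and $p_4=(1,1)$.
    This framework is not strongly infinitesimally rigid, and in \cite[Example 6.3]{D} its local rigidity is deduced from a theorem of Petty.
    Suppose that $f_G'(p;u)=0$, with $u_i=(x_i,y_i)$.
    The four sides give $x_1=x_2$, $x_3=x_4$, $y_1=y_3$ and $y_2=y_4$.
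    With $\alpha:=x_3-x_1$ and $\beta:=y_2-y_1$, the two diagonals give $\max\{\alpha,\beta\}=\max\{-\alpha,-\beta\}=0$.
    Hence $\alpha=\beta=0$, so $u$ is a translation and the framework is locally rigid.
\end{example}

Finally, our argument does not describe the level set of a flexible framework.
The constant rank method of \cite{D} does so when all nearby generalised rigidity operators have the same rank, and in that case it also gives converses to Theorem~\ref{t:main}; see \cite[Lemmas 3.3 and 3.4]{D}.

\end{document}
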